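\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}

\def\bbe{\mathbb E}
\def\bbp{\mathbb P}
\def\bbr{\mathbb R}
\def\cs{\mathcal S}
\def\one{\mathbf 1}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A Short Proof of the Limiting Shape Theorem for Markovian Random Young Tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Consider a word generated by an irreducible Markov chain on a
finite ordered alphabet. Houdr\'e and Litherland showed that the shape
of its Young tableau, centered and scaled, converges to an explicit
Brownian functional. We give a short proof. The first $r$ rows are
described by a single monotone path of $r$-element sets of letters,
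and one deterministic inequality confines this path to the sets of
largest stationary mass. The argument allows any initial law and any
ties among the stationary probabilities. We also derive the spectral
criterion for a cyclic chain to have the spectrum of the traceless GUE
as its limiting shape.
\end{abstract}

\section{Introduction}

For a word of $n$ iid uniform letters from an ordered alphabet of size
$m$, the length of the longest weakly increasing subsequence
fluctuates like the largest eigenvalue of the $m\times m$ traceless
Gaussian unitary ensemble (GUE); see Tracy and Widom \cite{TW}. This
length is that of the top row of the Young tableau given by the
Robinson--Schensted--Knuth (RSK) correspondence, and Kerov \cite{Ke}
and Johansson \cite{Jo} matched the whole shape with the whole
spectrum. For non-uniform iid letters the matrix splits into blocks,
one for each group of equally likely letters; see Its, Tracy, and
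Widom \cite{ITW} and Houdr\'e and Xu \cite{HX}.

Kuperberg \cite{Ku} conjectured that the GUE limit persists for cyclic
Markov chains, and Chistyakov and G\"otze \cite{ChG} confirmed this for
two letters. Houdr\'e and Litherland \cite[Theorem 5.2]{HL} then found
the limiting shape for every stationary, irreducible, aperiodic chain,
as a maximal functional of correlated Brownian motions. They concluded
that the conjecture holds for $m=3$ and fails for $m\ge4$. Their limit
theorem reappears as Theorem 3.2 of the revised paper \cite{HL2}, and
it is the starting point of the recent work of Houdr\'e and Kidonakis
\cite{HK}. It is the theorem reproved here.

The only proof of the general statement that we know is the one in
\cite{HL,HL2}. It writes the number of cells in the first $r$ rows as a
maximum over arrays of interlacing times, by rebuilding $r$ disjoint
subsequences letter by letter. It discards the arrays of non-maximal
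drift through three successive limits. It then matches the remaining
arrays with arrays of a smaller size, by cutting them into strips,
sorting the strips, and gluing them back.

We replace the array by one monotone path in the partially ordered set
of $r$-element sets of letters. The path is read off the word by a
formula. The sets of non-maximal drift are removed by letting the path
wait at the last good set that it visited, which preserves
monotonicity and gives an inequality valid for every word. The good
sets all contain the most likely letters, and deleting these letters
does not change the order. The reduction to a smaller alphabet is
therefore immediate. From the literature, the proof takes only Greene's
theorem, the ergodic theorem for finite chains, the martingale
invariance principle, and Skorokhod's representation theorem.

Several ingredients have earlier sources. The identity in
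Proposition \ref{chain} is contained in the work of Johnson and
Kambites \cite[Section 2]{JK} on the plactic monoid, and related
formulas for Pitman transforms are due to Biane, Bougerol, and
O'Connell \cite{BBO}. Our proof of it uses the labelling familiar from
patience sorting \cite{AD}. For the top row and iid letters, Deslandes
and Houdr\'e \cite[Lemma 2.3]{DH} bound the cost of transferring time
from the less likely letters to a most likely one.
Proposition \ref{wait} applies an idea of this kind to all rows and all
words. The martingale decomposition is Gordin's \cite{Go}. Our
contribution is the waiting argument on sets of letters, and the
resulting proof of the full theorem.

Section 2 contains the two deterministic statements, and Section 3 the
invariance principle for the letter counts. The limit theorem is stated
and proved in Section 4. Section 5, on which that proof does not
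depend, returns to Kuperberg's conjecture, and Section 6 records two
by-products.

\section{Combinatorics}

We take the alphabet to be $\{1<\dots<m\}$. Vectors are rows,
$e_1,\dots,e_m$ is the standard basis of $\bbr^m$, and
$e_A=\sum_{\ell\in A}e_\ell$. We write $|x|$ for the $\ell^1$-norm of
a vector, and $\|f\|=\sup_{0\le t\le1}|f(t)|$.

Given a word $X_1,\dots,X_n$, let $a_k=e_{X_1}+\dots+e_{X_k}$ be its
vector of letter counts at time $k$. Let $R^1_n\ge\dots\ge R^m_n$ be
the row lengths of its RSK tableau, and let
$V^r_n=R^1_n+\dots+R^r_n$. Greene's theorem \cite{Gr} (see
\cite[Chapter 3]{Fu}) states that $V^r_n$ is the largest total length
of $r$ disjoint weakly increasing subsequences of the word.

Fix $1\le r\le m$, and let $\cs_r$ be the family of $r$-element sets of
letters. Write $A^j$ for the $j$th smallest element of $A$, and set
$A\preceq B$ if $A^j\le B^j$ for all $j$. Equivalently,
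\begin{equation}\label{order}
A\preceq B\iff
\#\{a\in A:a\le\ell\}\ge\#\{b\in B:b\le\ell\}\quad\text{for all }\ell.
\end{equation}

\begin{proposition}\label{chain}
For every word,
\[
V^r_n=\max_{A_1\preceq\dots\preceq A_n\text{ in }\cs_r}
\#\{k:X_k\in A_k\}.
\]
\end{proposition}

\begin{proof}
Given $A_1\preceq\dots\preceq A_n$, the sets $\{k:X_k=A^j_k\}$,
$1\le j\le r$, index disjoint weakly increasing subsequences. So the
maximum is at most $V^r_n$.

Conversely, keep $r$ disjoint weakly increasing subsequences of total
length $V^r_n$, leave the other positions blank, and append the letters
$m,m-1,\dots,m-r+1$. Strictly decreasing subsequences of the new word
have length at most $r$. Indeed, one that ends with an appended letter
uses only the $r$ largest letters, and any other meets each of the $r$
kept subsequences at most once. For $k\le n$ and $j\le r$, let
\begin{quote}
$A^j_k$ be the least first letter of a strictly decreasing subsequence
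of length $j$ of the new word, lying in positions $\ge k$.
\end{quote}
Such a subsequence exists among the appended letters. Clearly
$A^j_k\le A^j_{k+1}$, and dropping a first letter shows that
$A^{j}_k<A^{j+1}_k$. We have thus defined a chain
$A_1\preceq\dots\preceq A_n$ in $\cs_r$.

Let $k$ be a kept position, and let $j$ be the greatest length of a
strictly decreasing subsequence starting at $k$. Then $A^j_k\le X_k$.
If the inequality were strict, we could put $X_k$ in front of a
subsequence realizing $A^j_k$, contradicting the choice of $j$. Hence
$X_k\in A_k$ at all $V^r_n$ kept positions.
\end{proof}

We now pass to continuous time. A \emph{path} in a non-empty family
$\mathcal F\subset\cs_r$ is a non-decreasing, left-continuous map
$\Gamma:(0,1]\to\mathcal F$. It takes distinct values
$A_1\prec\dots\prec A_p$ on consecutive intervals $(u_{q-1},u_q]$,
and $p\le m^2$ because the sum of the elements increases at each jump.
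For bounded $f:[0,1]\to\bbr^m$, put
\[
\Gamma[f]=\sum_{q=1}^p e_{A_q}\cdot\bigl(f(u_q)-f(u_{q-1})\bigr),
\qquad
L_{\mathcal F}(f)=\sup_{\Gamma\text{ in }\mathcal F}\Gamma[f].
\]
The weight $\Gamma[f]$ is linear in $f$ and is at most $2m^2\|f\|$ in
absolute value. So $L_{\mathcal F}$ is positively homogeneous and
Lipschitz. For $f(t)=a_{[nt]}$ the weight is
$\#\{k:X_k\in\Gamma(k/n)\}$, and Proposition \ref{chain} reads
\begin{equation}\label{VL}
V^r_n=L_{\cs_r}\bigl(a_{[n\,\cdot\,]}\bigr).
\end{equation}

The key step is to describe the effect of a large drift. Given a
probability vector $\pi$, let $\nu_r$ be the maximum of $e_A\cdot\pi$
over $\cs_r$. Call $A$ \emph{good} if it attains this maximum, and let
$\cs^*_r$ be the family of good sets. Choose $\delta>0$ such that
$e_A\cdot\pi\le\nu_r-\delta$ for all other $A\in\cs_r$. For $c>0$, set
\[
\varepsilon_c(f)=\sup_{0\le u\le v\le1}
\bigl\{|f(v)-f(u)|-c(v-u)\bigr\}\ge0.
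\]

\begin{proposition}\label{wait}
Let $f$ be bounded, let $c>0$, and let $g(t)=f(t)+ct\pi$. Then
\[
0\le L_{\cs_r}(g)-c\nu_r-L_{\cs^*_r}(f)\le m^2\varepsilon_{c\delta}(f).
\]
\end{proposition}

\begin{proof}
Every path $\Gamma^*$ in $\cs^*_r$ satisfies
$\Gamma^*[g]=c\nu_r+\Gamma^*[f]$. This gives the first inequality.

Let $\Gamma$ be a path in $\cs_r$. Define $\Gamma^*(u)$ to be the last
good set visited by $\Gamma$ during $(0,u]$ or, if there is none yet,
the first good set that $\Gamma$ will visit. If $\Gamma$ visits no good
set at all, let $\Gamma^*$ be constant and good. In every case
$\Gamma^*$ is a path in $\cs^*_r$. It arises from $\Gamma$ by replacing,
on each of at most $m^2$ intervals $(u,v]$, a set $A$ that is not good
by a good set $A^*$. Each replacement lowers the weight of $g$ by
\[
(e_A-e_{A^*})\cdot\bigl(g(v)-g(u)\bigr)
\le|f(v)-f(u)|-c\delta(v-u)\le\varepsilon_{c\delta}(f).
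\]
Hence $\Gamma[g]\le c\nu_r+\Gamma^*[f]+m^2\varepsilon_{c\delta}(f)$,
which gives the second inequality.
\end{proof}

\section{Markovian Alphabet}

From now on, $(X_n)_{n\ge0}$ is an irreducible homogeneous Markov chain
on the alphabet, with any initial law, transition matrix $P$, and
stationary distribution $\pi$. Let $\one$ be the column of ones and
$\Pi=\diag(\pi_1,\dots,\pi_m)$.

The matrix $I-P+\one\pi$ is invertible. Indeed, a column $v$ in its
kernel satisfies $\pi v=0$ and hence $Pv=v$, so it is constant by
irreducibility, and therefore zero. As in \cite[Chapter IV]{KS}, put
\begin{equation}\label{Sigma}
F=(I-P+\one\pi)^{-1},\qquad \Sigma=\Pi F+F^T\Pi-\Pi-\pi^T\pi .
\end{equation}
Let $W=(W^1,\dots,W^m)$ be a centered Brownian motion with covariance
matrix $t\Sigma$ at time $t$.

We use the martingale invariance principle
\cite[Theorem 7.1.4]{EK} in the following form. Let $(\xi_k)$ be
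uniformly bounded martingale differences in $\bbr^m$ whose conditional
covariance matrices have Ces\`aro means converging a.s.\ to a constant
matrix $\Sigma$. Then $n^{-1/2}\sum_{k\le nt}\xi_k$ converges weakly,
in the Skorokhod space $D([0,1],\bbr^m)$, to a Brownian motion with
covariance $t\Sigma$.

\begin{proposition}\label{clt}
Let $W_n(t)=(a_{[nt]}-nt\pi)/\sqrt n$. Then $W_n\Rightarrow W$ in
$D([0,1],\bbr^m)$.
\end{proposition}

\begin{proof}
Let $C=I-\one\pi$. We have $\pi F=\pi$, and so $PF=F-C$. The vectors
$\xi_k=(e_{X_k}-e_{X_{k-1}}P)F$ are bounded martingale differences.
Summing $e_{X_i}-\pi=e_{X_i}(F-PF)$ gives
\begin{equation}\label{mart}
a_k-k\pi=\xi_1+\dots+\xi_k+(e_{X_0}-e_{X_k})PF,
\end{equation}
where the last term is bounded. The conditional covariance of $\xi_k$
is a function of $X_{k-1}$. By the ergodic theorem, its Ces\`aro means
converge a.s.\ to its average under $\pi$, namely
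\[
F^T\Pi F-(PF)^T\Pi(PF)=C^T\Pi F+F^T\Pi C-C^T\Pi C.
\]
This equals $\Sigma$, since $\Pi C=C^T\Pi=C^T\Pi C=\Pi-\pi^T\pi$.
\end{proof}

\begin{Rem}
In \cite{HL,HL2} the covariance is written $\Pi+\Pi M+M^T\Pi$, where
$P=S^{-1}\diag(1,\Lambda)S$ is a diagonal or Jordan decomposition and
$M=S^{-1}\diag(-1/2,\Lambda(I-\Lambda)^{-1})S$. Since
$\one\pi=S^{-1}\diag(1,0)S$, we have $M=F-I-\one\pi/2$. That
covariance therefore agrees with \eqref{Sigma}.
\end{Rem}

\section{The Limiting Shape of the Young Tableau}

For $1\le s\le d$, let $I_{s,d}$ be the set of arrays
$(t_{j,\ell})_{1\le j\le s,\,0\le\ell\le d}$ that are non-decreasing in
$\ell$ and satisfy
\begin{gather}
t_{j,\ell}=0\ \text{ for }\ell<j,\qquad
t_{j,\ell}=1\ \text{ for }\ell\ge d-s+j,\label{bdry}\\
t_{j+1,\ell+1}\le t_{j,\ell}\ \text{ for }j<s,\ \ell<d.\label{inter}
\end{gather}
Let $\tau$ list the letters so that
$\pi_{\tau(1)}\ge\dots\ge\pi_{\tau(m)}$, with tied letters in
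increasing order. Thus $\nu_r=\pi_{\tau(1)}+\dots+\pi_{\tau(r)}$. Let
$m_r$ be the number of letters $\ell$ with $\pi_\ell>\pi_{\tau(r)}$,
and $d_r$ the number with $\pi_\ell=\pi_{\tau(r)}$.

\begin{theorem}[Houdr\'e and Litherland]\label{main}
Let $(X_n)_{n\ge0}$ be an irreducible homogeneous Markov chain on
$\{1<\dots<m\}$, with any initial law. Then
\[
\left(\frac{V^r_n-\nu_rn}{\sqrt n}\right)_{1\le r\le m}
\Rightarrow(V^r_\infty)_{1\le r\le m},
\]
where, writing $s=r-m_r$ and $d=d_r$,
\begin{multline}\label{limit}
V^r_\infty=\sum_{i=1}^{m_r}W^{\tau(i)}(1)\\
+\max_{I_{s,d}}\sum_{j=1}^{s}\sum_{\ell=j}^{d-s+j}
\Bigl(W^{\tau(m_r+\ell)}(t_{j,\ell})-W^{\tau(m_r+\ell)}(t_{j,\ell-1})\Bigr).
\end{multline}
Consequently, with $V^0_\infty=0$,
\[
\left(\frac{R^r_n-\pi_{\tau(r)}n}{\sqrt n}\right)_{1\le r\le m}
\Rightarrow R_\infty:=(V^r_\infty-V^{r-1}_\infty)_{1\le r\le m}.
\]
\end{theorem}

\begin{Rem}
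This contains Theorems 5.2 and 5.3 of \cite{HL}, where $W^\ell$ is
written $\sigma_\ell\tilde B^\ell$ and the chain is taken to be
stationary and aperiodic. Condition \eqref{inter} follows \cite{HL2}.
In \cite{HL} it is misprinted as $t_{j,\ell}\le t_{j-1,\ell}$, which
does not give the disjointness intended there. For $m=3$ and $r=2$,
that version would count each letter of the word $22\cdots2$ twice.
\end{Rem}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{wait} with $f=W_n$ and $c=\sqrt n$, so that
$g(t)=a_{[nt]}/\sqrt n$. By \eqref{VL},
\begin{equation}\label{sandwich}
0\le\frac{V^r_n-\nu_rn}{\sqrt n}-L_{\cs^*_r}(W_n)
\le m^2\varepsilon_{\delta\sqrt n}(W_n).
\end{equation}
The word $X_1,\dots,X_n$ is a function of $W_n$, and $W$ is continuous.
By Proposition \ref{clt} and Skorokhod's representation theorem
\cite[Theorem 3.1.8]{EK}, we may therefore assume that
$\|W_n-W\|\to0$ a.s. In the definition of $\varepsilon_c(W)$, only
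pairs with $v-u\le2\|W\|/c$ can give a positive value. Uniform
continuity then gives
\[
\varepsilon_{\delta\sqrt n}(W_n)
\le\varepsilon_{\delta\sqrt n}(W)+2\|W_n-W\|\to0.
\]
Since $L_{\cs^*_r}$ is Lipschitz,
$(V^r_n-\nu_rn)/\sqrt n\to L_{\cs^*_r}(W)$ a.s., for all $r$ at once.

It remains to write $L_{\cs^*_r}(W)$ in the coordinates of
\eqref{limit}. Let
\[
H=\{\tau(1),\dots,\tau(m_r)\},\qquad
E=\{\tau(m_r+1)<\dots<\tau(m_r+d)\}.
\]
The good sets are the sets $H\cup B$, where $B$ is an $s$-element
subset of $E$. By \eqref{order}, $H\cup B\preceq H\cup B'$ if and only
if $B\preceq B'$. So the paths in $\cs^*_r$ are the maps
$u\mapsto H\cup B(u)$, where $B$ is a path of $s$-element subsets of
$E$. The letters of $H$ contribute the first sum in \eqref{limit}.

Number the letters of $E$ as $1,\dots,d$. A non-decreasing,
left-continuous map $B^j:(0,1]\to\{1,\dots,d\}$ is specified by times
$0=t_{j,0}\le\dots\le t_{j,d}=1$, through
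\[
B^j(u)\le\ell\iff u\le t_{j,\ell}.
\]
The inequality $B^j<B^{j+1}$ says that $B^{j+1}(u)\le\ell+1$ implies
$B^j(u)\le\ell$, which is \eqref{inter}. The bounds
$j\le B^j\le d-s+j$ are \eqref{bdry}. Thus the paths $B$ are
parametrized by $I_{s,d}$. As $B^j=\ell$ on
$(t_{j,\ell-1},t_{j,\ell}]$, the weight of $B$ is the double sum in
\eqref{limit}. The supremum is attained because $I_{s,d}$ is compact.
\end{proof}

\section{Connections to Random Matrix Theory}

Suppose now that $m\ge2$ and that $P$ is doubly stochastic. Then $\pi$
is uniform and $V^r_\infty=L_{\cs_r}(W)$. For iid uniform letters,
$\Sigma$ equals $\Sigma_0=I/m-\one\one^T/m^2$, and the limiting shape
$R^{\rm iid}_\infty$ is distributed as the ordered spectrum of a
suitably normalized traceless GUE matrix \cite{Ke,Jo}.

Theorem 6.3 of \cite{HL} determines the cyclic chains for which
$\Sigma$ is a multiple of $\Sigma_0$. To conclude that no other cyclic
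chain has a GUE limit, one also needs to know that a different
covariance cannot produce the same law. We include a proof of this. A
related rigidity theorem, for the top row conditioned on $W(1)$, is
proved in \cite{HK}.

\begin{theorem}\label{rigid}
Let $P$ be irreducible and doubly stochastic, and let $c>0$. Then
$R_\infty$ has the law of $\sqrt c\,R^{\rm iid}_\infty$ if and only if
$\Sigma=c\Sigma_0$.
\end{theorem}

\begin{proof}
Sufficiency follows from the homogeneity of $L_{\cs_r}$. For necessity
we use the following fact \cite[Section 2.1]{AT}. If $Y$ is the
supremum of a countable, a.s.\ bounded, centered Gaussian family, and
$v$ is the supremum of the variances, then
$t^{-2}\log\bbp(Y>t)\to-1/(2v)$ as $t\to\infty$, the limit being
$-\infty$ if $v=0$. In particular, the law of $Y$ determines $v$.

Let $x=(x_1,\dots,x_m)$ with $x_1>\dots>x_m>x_{m+1}:=0$. Then
\[
x\cdot R_\infty=\sum_{r=1}^m(x_r-x_{r+1})V^r_\infty
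=\sup\int_0^1y(u)\cdot dW(u),
\]
where $y(u)=\sum_r(x_r-x_{r+1})e_{\Gamma_r(u)}$ and each $\Gamma_r$
ranges over the paths in $\cs_r$ with rational jump times. The integral
has variance $\int_0^1y(u)\Sigma y(u)^Tdu$.

Nested constant paths give exactly the vectors $x_\rho$ obtained by
permuting the coordinates of $x$. Every $y(u)$ lies in the convex hull
of these vectors, since a linear form $z\cdot y(u)$ is maximized by
choosing nested sets that index the $r$ largest coordinates of $z$. By
convexity, the largest variance is
$\max_\rho x_\rho\Sigma x_\rho^T$.

Equality of the laws therefore forces
$\max_\rho x_\rho\Sigma x_\rho^T=c\,x\Sigma_0x^T$. So the polynomial
$\prod_\rho(x_\rho\Sigma x_\rho^T-c\,x\Sigma_0x^T)$ vanishes on an open
set, and one of its factors is identically zero. As $\Sigma_0$ is
invariant under permutations, $\Sigma=c\Sigma_0$.
\end{proof}

\begin{corollary}
Let $P$ be irreducible, aperiodic, and cyclic, that is,
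$p_{i,j}=p_{i+1,j+1}$ with indices modulo $m$. Let
$1,\lambda_2,\dots,\lambda_m$ be its eigenvalues. Then $R_\infty$ is
distributed as a positive multiple of the traceless GUE spectrum if and
only if $\operatorname{Re}(\lambda_j/(1-\lambda_j))$ takes a single
value $\gamma$ for $2\le j\le m$, in which case
$\Sigma=(1+2\gamma)\Sigma_0$. The condition always holds for $m\le3$,
and for each $m\ge4$ it fails for some such chain.
\end{corollary}

\begin{proof}
The discrete Fourier basis diagonalizes $P$ and $P^T$, with conjugate
eigenvalues. Both $\Sigma$ and $\Sigma_0$ annihilate the constant
vector. On the $j$th basis vector, $j\ge2$, the matrix $m\Sigma_0$ acts
as $1$, while by \eqref{Sigma} the matrix $m\Sigma$ acts as
\[
2\operatorname{Re}\frac1{1-\lambda_j}-1
=1+2\operatorname{Re}\frac{\lambda_j}{1-\lambda_j}
=\frac{1-|\lambda_j|^2}{|1-\lambda_j|^2}>0.
\]
The criterion now follows from Theorem \ref{rigid}. It is automatic for
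$m=2$, and also for $m=3$, where $\lambda_3=\overline{\lambda_2}$. For
$m\ge4$, take $p_{i,i}=1/2$ and $p_{i,i\pm1}=1/4$. The eigenvalues are
$(1+\operatorname{Re}\omega)/2$, with $\omega$ an $m$th root of unity.
Those with $\omega\ne1$ are real and not all equal, so the criterion
fails.
\end{proof}

\section{Concluding Remarks}

Two further facts follow from the deterministic form of
Proposition \ref{wait}.

\medskip
\noindent\textbullet\quad
As observed in \cite{HL}, the Markov property matters only through the
invariance principle. The limit process need not even be Gaussian.
Suppose that $0<b_n=o(n)$ and that $(a_{[nt]}-nt\pi)/b_n$ converges
weakly to some continuous process $W$. Taking $c=n/b_n$ in the proof of
Theorem \ref{main} shows that the variables $(V^r_n-\nu_rn)/b_n$
converge jointly to \eqref{limit}.

\medskip
\noindent\textbullet\quad
Let $H$, $E$, and $s$ be as in that proof. By Proposition \ref{chain},
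$L_{\cs^*_r}(a_{[n\,\cdot\,]})$ is the number of letters of the word
that lie in $H$, plus the number of cells in the first $s$ rows of the
tableau of its subword on $E$. For a Markov chain, $V^r_n$ exceeds this
quantity by only $O(\log n)$, almost surely. Indeed, by
\eqref{sandwich} and \eqref{mart}, the excess is at most
\[
O(1)+m^2\max_{0\le i\le k\le n}
\bigl\{|\xi_{i+1}+\dots+\xi_k|-\delta(k-i)\bigr\}.
\]
By Azuma's inequality, a term with $h=k-i\ge1$ exceeds $x>0$ with
probability at most $2me^{-b(x+\delta h)^2/h}\le2me^{-4b\delta x}$,
where $b>0$ depends only on $P$. A union bound and the Borel--Cantelli
lemma give the claim. For iid letters with distinct probabilities, a
comparison of row lengths with letter counts was obtained by Bufetov
\cite{Bu}.

\end{document}
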